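\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\add}{add}
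\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Simple transitive $2$-representations without adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a finite tensor category to every idempotent two-sided cell of an arbitrary finitary $2$-category. We classify the simple transitive $2$-representations with this apex in terms of exact module categories and intermediate subalgebras. As an application, we give an explicit classification for every $2$-category generated by a bimodule $M\otimes_{\Bbbk}N$. For projective bimodules over any finite dimensional algebra, we also determine all transitive $2$-representations.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

By the theorem of Clifford, Munn and Ponizovski\u{\i}, every simple module over a finite monoid has an apex, and the simple modules with a given apex correspond to the simple modules over one finite group. No involution on the monoid is needed for this. The aim of this paper is to prove a counterpart of this theorem for finitary $2$-categories over an algebraically closed field $\Bbbk$.

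Finitary $2$-categories were introduced in \cite{MM1} and their simple transitive $2$-representations in \cite{MM5}. The general methods for classifying the latter, namely (co)algebra $1$-morphisms \cite{MMMT}, and $\mathcal{H}$-reduction and the double centralizer theorem \cite{MMMTZ}, require adjoint $1$-morphisms. So do the links to finite tensor categories found in \cite{St3,DS}. Without adjoints, $2$-representations are described by monoids in Tambara modules \cite{St2}, but classifications have been obtained only for particular families. The principal one is due to Mazorchuk, Miemietz and Zhang \cite[Theorem~12]{MMZ}: for the $2$-category $\cC_A$ of projective bimodules over a finite dimensional algebra $A$, all simple transitive $2$-representations are cell $2$-representations. Already for some $2$-subcategories of $\cC_A$ this fails, see \cite{Zi,St1}.

Our main result, Theorem~\ref{main}, applies to every finitary $2$-category $\cC$ and every possible apex $\J$. We show that the endomorphisms of a suitable cell $2$-representation form a finite tensor category $\T$. Each indecomposable exact $\T$-module category $\N$ gives rise to two categories $\bK_\N\subseteq\widehat{\bK}_\N$ with an action of $\cC$. Up to equivalence, simple transitive $2$-representations with apex $\J$ are in bijection with pairs $(\N,\bB)$, where $\bB$ is a $\cC$-stable category between $\bK_\N$ and $\widehat{\bK}_\N$. Every finite tensor category occurs as $\T$, so exact module categories cannot be removed from the answer.

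For the $2$-category generated by a bimodule $M\otimes_\Bbbk N$, the answer is explicit, see Theorem~\ref{split}. The simple transitive $2$-representations not killed by this bimodule correspond to the algebras $B$ with
\[
E\subseteq B\subseteq \End_{E'}(N\otimes_AM),
\]
where $E$ and $E'$ are the images of $\End_A(M)$ and $\End_A(N)$. The theorem of \cite{MMZ} is the case $M=N=A$, in which the two bounds coincide. For star algebras we find $2$-representations missing from the list in \cite{St1}, see Example~\ref{star}. In Theorem~\ref{infl} we also remove the simplicity assumption from the theorem of \cite{MMZ}. For self-injective $A$, this goes back to \cite{MM6}.

The proof rests on two ideas. The first is a maximum principle which produces duals out of Perron--Frobenius theory, see Theorem~\ref{rigid}. It shows, for instance, that a semisimple monoidal category whose Grothendieck ring is a fusion ring is rigid. In the braided case this follows from \cite{EP}.

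The second idea is to replace the missing adjoint $1$-morphisms by adjoints of morphisms of $2$-representations. These are only lax morphisms, but we show that they differ from genuine ones by a part on which $\J$ acts as zero. This part is what produces the intermediate categories $\bB$. Here we average over the positive idempotent of \cite{KM}, a technique taken from \cite{KMMZ}.

Section~\ref{s2} contains the criterion for rigidity and Section~\ref{s3} contains preliminaries. We construct $\T$ in Section~\ref{s4} and prove the classification in Section~\ref{s5}. Section~\ref{s6} deals with bimodules.

\section{A criterion for rigidity}\label{s2}

\subsection{The statement}
All categories and functors are $\Bbbk$-linear. An abelian category is \emph{finite} if it is equivalent to the category of finite dimensional modules over a finite dimensional algebra. A \emph{finite tensor category} is a finite abelian rigid monoidal category with simple unit.

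\begin{theorem}\label{rigid}
Let $\T$ be a finite abelian monoidal category with biexact tensor product and simple unit $\one$. Assume that, for every simple $X$, there is $Y$ such that $\one$ is a composition factor of $Y\otimes X$. Then $\T$ is rigid.
\end{theorem}

\subsection{A maximum principle}
Let $R$ be the direct sum of all simple objects of $\T$. For simple $X$, the unit occurs in $R\otimes X$, and $X$ occurs in $R\otimes\one$. Hence $R\otimes-$ acts on the Grothendieck group by an irreducible non-negative matrix. The Perron--Frobenius theorem gives $\lambda>0$ and a real function $d$ on objects which is additive on short exact sequences, is positive on non-zero objects and satisfies $d(R\otimes X)=\lambda d(X)$.

\begin{lemma}\label{max}
Let $f$ be a non-negative function on isomorphism classes of objects which is subadditive on short exact sequences. Assume that $f(R\otimes X)\geq\lambda f(X)$, for all simple $X$. Then $f(R)=\lambda f(\one)$. If $f(\one)=0$, then $f=0$.
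\end{lemma}

\begin{proof}
Let $m$ be the maximum of $f/d$ on simple objects, and let $X$ be a simple object attaining it. Summing over the composition factors $S$ of $R\otimes X$, we have
\[
\lambda m\,d(X)=\lambda f(X)\leq f(R\otimes X)\leq\sum_Sf(S)\leq m\sum_Sd(S)=\lambda m\,d(X).
\]
Thus $f(R\otimes X)=\lambda f(X)$, and every $S$ attains the maximum. In particular, $\one$ attains it. Both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{rigid}}
\begin{proof}
Fix $A\in\T$. The exact functor $-\otimes A$ has a right adjoint $U$, which is left exact. Tensoring the counit with $X$ and using the adjunction gives natural morphisms $\theta_{X,Z}:X\otimes UZ\to U(X\otimes Z)$ with
\[
\theta_{\one,Z}=\id,\qquad \theta_{Y\otimes X,Z}=\theta_{Y,X\otimes Z}\circ(Y\otimes\theta_{X,Z}).
\]
For fixed $Z$, the functor $K(X):=\ker\theta_{X,Z}$ is left exact. Moreover, $K(\one)=0$ and $R\otimes K(X)\subseteq K(R\otimes X)$. Lemma~\ref{max} for $f=d\circ K$ shows that all $\theta_{X,Z}$ are monomorphisms.

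Consequently, $d(U(R\otimes X))\geq\lambda d(UX)$, and Lemma~\ref{max} applies to $f=d\circ U$. It gives $d(UR)=d(R\otimes U\one)$, so $\theta_{R,\one}$ is invertible. Hence $\theta_{X,\one}$ is invertible for simple $X$. As $-\otimes U\one$ is exact and $U$ is left exact, induction on length extends this to all $X$.

Let $\mathrm{ev}:U\one\otimes A\to\one$ be the counit. We have shown that
\[
\Hom(Z,X\otimes U\one)\to\Hom(Z\otimes A,X),\qquad g\mapsto(X\otimes\mathrm{ev})\circ(g\otimes A),
\]
is bijective for all $X$ and $Z$. The preimage $\mathrm{coev}:\one\to A\otimes U\one$ of $\id_A$ satisfies one zigzag identity by definition and the other by injectivity. Thus $A$ has a left dual. For $A\neq0$, the morphism $\mathrm{coev}$ is non-zero. So the hypothesis of the theorem also holds for the reversed tensor product, which yields right duals.
\end{proof}

\section{Finitary $2$-categories and their $2$-representations}\label{s3}

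\subsection{Conventions}
A \emph{finitary} category is one equivalent to the category of finite dimensional projective modules over a finite dimensional algebra. Its \emph{radical} is the nilpotent ideal of morphisms having no invertible component between indecomposable summands. The \emph{envelope} of a category is its closure under finite direct sums and direct summands.

Let $\cC$ be a finitary $2$-category in the sense of \cite{MM1}. Taking the sum over all objects, we view $\cC$ as a finitary monoidal category, and a finitary $2$-representation $\bM$ as a finitary module category over it. We suppress coherence isomorphisms, as they can be strictified, see \cite{MMMTZ}. We write $\overline{\bM}$ for the finite abelian category whose projective objects form $\bM$. The action of $\cC$ extends to $\overline{\bM}$ by right exact functors.

A non-zero $\bM$ is \emph{transitive} if any non-zero object generates it under the action, sums and summands. It is \emph{simple transitive} if it has no non-zero proper $\cC$-stable ideal.

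\subsection{Cells}
For indecomposable $1$-morphisms, $G\geq_JF$ means that $G$ is a summand of some $HFK$, and $G\geq_LF$ means that $G$ is a summand of some $HF$. The equivalence classes are \emph{two-sided cells} and \emph{left cells}, respectively. The \emph{cell $2$-representation} of a left cell $\mathcal{L}$ is the unique simple transitive quotient of $\add\{F:F\geq_L\mathcal{L}\}$.

A two-sided cell is \emph{idempotent} if one of its elements is a summand of a product of two of its elements. Among the two-sided cells which do not annihilate a transitive $2$-representation, there is a greatest one. It is idempotent and is called the \emph{apex}, see \cite{CM}.

\subsection{Reduction to the $\J$-simple case}\label{s3.3}
Fix an idempotent two-sided cell $\J$. All indecomposable $H\not\leq_J\J$ annihilate $2$-representations with apex $\J$, so we factor out their identity $2$-morphisms. Then $\cS:=\add\J$ is closed under composition with any $1$-morphism on either side. In particular, $\cS$ is a $2$-representation of $\cC$.

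A non-zero part of $\cS$ which is closed under sums, summands and two-sided composition is all of $\cS$. Hence every element of $\J$ is a summand of some $FG$ with $F,G\in\J$. It follows that $\cS\cS\cS\neq0$, and so $\cS H\cS\neq0$ for each $H\in\J$. Therefore
\begin{equation}\label{eq1}
\add(\cS\cS)=\cS=\add(\cS H\cS),\qquad\text{for all }H\in\J.
\end{equation}
Since elements of $\J$ have local endomorphism algebras, there is a greatest $2$-ideal $\cI$ of $\cC$ containing no $\id_F$ with $F\in\J$. For the argument in (b) below, compare \cite[Section~2]{St1}.

\begin{lemma}\label{detect}
Let $\bM$ be simple transitive with apex $\J$.
\begin{enumerate}[$($a$)$]
\item For each non-zero morphism $\alpha$ in $\bM$, some $F\alpha$ with $F\in\J$ lies outside the radical.
\item The $2$-ideal $\cI$ annihilates $\bM$.
\item For each non-zero $2$-morphism $\alpha$ in $\cC/\cI$, some $F\alpha G$ with $F,G\in\J$ lies outside the radical.
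\end{enumerate}
\end{lemma}

\begin{proof}
The morphisms for which the conclusion of (a) fails form a proper stable ideal, which must be zero. Those for which the conclusion of (c) fails form a $2$-ideal. By \eqref{eq1}, it contains no $\id_H$ with $H\in\J$, so it is zero as well.

For (b), let $I$ be the restriction of $\cI$ to $\cS$. It lies in the radical and is thus nilpotent. Let $\mathcal{K}_k$ be the stable ideal of $\bM$ generated by all $\alpha_X$, where $\alpha\in I^k$ and $X\in\bM$. Suppose that $\mathcal{K}_1\neq0$. Then each $\id_X$ is a sum of terms $f\circ\beta_Z\circ g$ with $\beta\in I$. For $\alpha:F\to G$ in $I^k$, the morphism $\alpha_X$ is then the sum of the terms $Gf\circ(\alpha\circ_h\beta)_Z\circ Fg$, and $\alpha\circ_h\beta\in I^{k+1}$. Hence $\mathcal{K}_k=\mathcal{K}_{k+1}$ for all $k$, contradicting nilpotency. So $I$ annihilates $\bM$. For $\alpha\in\cI$ and $F\in\J$, we have $F\alpha\in I$, and therefore $\alpha_X=0$ by (a).
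\end{proof}

Until the end of Section~\ref{s5}, we replace $\cC$ by $\cC/\cI$, and \emph{simple} means simple transitive with apex $\J$. A simple $\bM$ satisfies $\bM=\add(\cS\bM)$, by transitivity.

\subsection{Averaging}\label{s3.4}
The real split Grothendieck ring of $\cS$ contains an idempotent
\[
e=\sum_{F\in\J}c_F[F],\qquad\text{with all }c_F>0,
\]
see \cite[Proposition~18]{KM}. Indeed, for $a=\sum_{F\in\J}[F]$, the operator $x\mapsto axa$ has a positive matrix by \eqref{eq1}. If $\mu$ is its Perron--Frobenius eigenvalue, we can take $e=\lim a^{2k}/\mu^k$.

We extend functions which are additive on direct sums linearly, so that $f(eX)$ means $\sum_Fc_Ff(FX)$. For a finitary $2$-representation $\bN$ and $Y\in\overline{\bN}$, put $d(Y):=\mathrm{length}(eY)$. We will use three facts.
\begin{enumerate}[(D1)]
\item We have $d(eY)=d(Y)$.
\item For an epimorphism $\pi:Y\to Y'$, we have $d(Y)\geq d(Y')$. Equality holds if and only if $H\pi$ is invertible for all $H\in\cS$.
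\item If $\bM=\add(\cS\bM)$ and $P$ is an additive generator of $\bM$, then every indecomposable object of $\bM$ has a positive coefficient in $eP$.
\end{enumerate}
Part (a) of the next lemma is \cite[Theorem~11(i)]{KMMZ}, see also \cite[Theorem~3.1]{Zi}.

\begin{lemma}\label{proj}
Let $F,G\in\cS$.
\begin{enumerate}[$($a$)$]
\item If $\bM$ is simple and $X\in\overline{\bM}$, then $FX$ is projective.
\item If $X\in\overline{\cS}$, then $FXG$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the function $d$ is positive on non-zero projective objects. Let $\alpha:P_1\to P_0$ be a minimal projective presentation of $X$ and put $\nu(X):=d(P_1)$. As $F\alpha$ presents $FX$, we have $\nu(FX)\leq d(FP_1)$, and the inequality is strict if $F\alpha$ is not in the radical. By (D1) and Lemma~\ref{detect}(a), we get $\nu(eX)\leq\nu(X)$, with equality only for projective $X$. Apply this to all $FX$ with $F\in\J$ and average. As $\nu(eeX)=\nu(eX)$, all $FX$ are projective.

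For (b), use the functors $X\mapsto FXG$ with weights $c_Fc_G$, the function $\mathrm{length}(eXe)$ and Lemma~\ref{detect}(c) in the same argument.
\end{proof}

\section{The tensor category of a two-sided cell}\label{s4}

\subsection{Lax functors}\label{s4.1}
Let $\bM$ and $\bN$ be finitary $2$-representations. A \emph{lax functor} from $\bM$ to $\bN$ is a right exact functor $U:\overline{\bM}\to\overline{\bN}$ together with morphisms $\theta_{F,X}:FUX\to UFX$, natural in $F\in\cC$ and $X$, such that
\begin{equation}\label{eq2}
\theta_{\one,X}=\id,\qquad\theta_{GF,X}=\theta_{G,FX}\circ G\theta_{F,X}.
\end{equation}
It suffices to give these data for $X\in\bM$. With natural transformations commuting with $\theta$, lax functors form an abelian category $\Lax(\bM,\bN)$. Kernels and cokernels are computed pointwise on $\bM$.

For $X\in\bM$, $Y\in\bN$ and $u\in\Hom(Y,UX)$, we put
\[
F\cdot u:=\theta_{F,X}\circ Fu\in\Hom(FY,UFX).
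\]
Subobjects of $U$ are the subbimodules of $\Hom(-,U-)$ which are stable under this action. In other words, lax functors are Tambara modules, as used in \cite{St2}. In particular, subobjects of the identity functor are stable ideals.

We call $U$ \emph{strong} if all $\theta_{F,X}$ are invertible, and \emph{nil} if $\theta_{F,X}=0$ for all $F\in\cS$. Strong functors form a full subcategory $\Str(\bM,\bN)$. A subquotient of a nil functor is nil, and so is the composite of a nil functor with any lax functor. If $\bM=\add(\cS\bM)$, then a functor which is both strong and nil is zero. We need two constructions.
\begin{itemize}
\item If $T$ is strong and preserves projective objects, then its right adjoint $T^\vee$ is exact. It is lax, via $FT^\vee\to T^\vee TFT^\vee\cong T^\vee FTT^\vee\to T^\vee F$, and the unit and the counit are morphisms of lax functors. For strong $T'$, the action on $\Hom(Y,T^\vee T'X)=\Hom(TY,T'X)$ is the given action of $\cC$.
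\item Each $Y\in\overline{\bN}$ defines $\Phi_Y\in\Str(\cS,\bN)$ by $\Phi_Y(F)=FY$.
\end{itemize}

\subsection{Two applications of averaging}

\begin{lemma}\label{quot}
Let each of $\bM$ and $\bN$ be either simple or equal to $\cS$, and let $U\in\Lax(\bM,\bN)$ be a quotient of a strong functor. If $\bN=\cS$, assume that $FUX$ is projective for all $F\in\cS$ and $X\in\bM$. Then $U$ is strong and preserves projective objects.
\end{lemma}

\begin{proof}
All $\theta_{F,X}$ are epimorphisms. By (D2), the biadditive function
\[
\delta(F,X):=d(FUX)-d(UFX)
\]
on $\cS\times\bM$ is non-negative. For an additive generator $P$ of $\bM$, (D1) gives $\delta(e,eP)=d(eUeP)-d(UeeP)=0$. So $\delta=0$, by (D3).

Let $F\in\cS$ and $X\in\bM$. Then $FUX$ is projective, by assumption or by Lemma~\ref{proj}(a). Choose a morphism $\alpha$ in $\bN$ with cokernel $\theta_{F,X}$. By (D2), we have $H\alpha=0$ for all $H\in\cS$, so $\alpha=0$ by Lemma~\ref{detect}. Thus $\theta_{F,X}$ is invertible and $UFX$ is projective. By \eqref{eq2}, $\theta_{G,FX}$ is invertible for all $G\in\cC$. Both claims now follow from $\bM=\add(\cS\bM)$.
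\end{proof}

\begin{lemma}\label{nil}
Let $\bM$ be simple, $U\in\Lax(\bM,\bN)$ and $X\in\bM$. Then the morphism $\theta_{-,X}:\Phi_{UX}\to U\Phi_X$ in $\Lax(\cS,\bN)$ has a nil cokernel.
\end{lemma}

\begin{proof}
Let $C$ be the cokernel and let $\theta^C$ be its lax structure. By \eqref{eq2}, for $F,G\in\cS$ there is an exact sequence
\[
GC(F)\xrightarrow{\ \theta^C_{G,F}\ }C(GF)=\coker\theta_{GF,X}\longrightarrow\coker\theta_{G,FX}\longrightarrow0.
\]
The function $c(G,X):=d(\coker\theta_{G,X})$ is biadditive on $\cS\times\bM$, and $c(GF,X)\geq c(G,FX)$ by (D2). Substituting $e$, $e$ and $eP$ for $G$, $F$ and $X$ turns both sides into $c(e,eP)$. By (D3), equality holds for all $G$, $F$ and $X$. Hence $H\theta^C_{G,F}=0$ for all $H\in\cS$, by (D2). Now \eqref{eq2} gives $\theta^C_{HG,F}=0$, and $C$ is nil by \eqref{eq1}.
\end{proof}

\subsection{Strong functors between simple $2$-representations}

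\begin{proposition}\label{str}
Let $\bM$ and $\bN$ be simple. Then $\Str(\bM,\bN)$ is closed under subquotients in $\Lax(\bM,\bN)$ and is a finite abelian category. Its non-zero objects restrict to faithful functors $\bM\to\bN$ which send additive generators to additive generators. Composition of strong functors between simple $2$-representations is biexact.
\end{proposition}

\begin{proof}
By Lemma~\ref{quot}, strong functors preserve projective objects and are closed under quotients. If $U$ is a subobject of a strong functor $T$, then $0\to UX\to TX\to(T/U)X\to0$ therefore splits for each $X\in\bM$. It remains exact after applying any $F\in\cC$, so $U$ is strong by the five lemma. This splitting and the preservation of projective objects also give biexactness. The claim about non-zero objects follows from simplicity of $\bM$ and transitivity of $\bN$.

To prove finiteness, let $P$, $Q$ and $G$ be additive generators of $\bM$, $\bN$ and $\cC$. The functor $\omega(T):=\Hom(Q,TP)$ is exact and faithful. The subobject generated by $u\in\omega(T)$ is sent by $\omega$ to the span of all $Tf\circ(G\cdot u)\circ g$, where $f:GP\to P$ and $g:Q\to GQ$. The dimension of this span is bounded independently of $(T,u)$. Choose $T_0$, generated by an element $u_0$, with $\dim\omega(T_0)$ maximal. For any $(T,u)$, the subobject of $T_0\oplus T$ generated by $(u_0,u)$ projects isomorphically onto $T_0$. So there is a unique morphism $T_0\to T$ sending $u_0$ to $u$. Thus $T_0$ represents $\omega$ and is a projective generator.
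\end{proof}

\subsection{A morphism from a cell $2$-representation}

\begin{proposition}\label{y}
There is a left cell in $\J$ whose cell $2$-representation $\bL$ is simple and admits a non-zero morphism of $2$-representations $y:\bL\to\cS$.
\end{proposition}

\begin{proof}
Let $G$ be an additive generator of $\cS$. For a stable ideal $I$ of the $2$-representation $\cS$ and $X\in\cS$, let $X/I\in\overline{\cS}$ be the quotient of $X$ by the images of all morphisms in $I$ ending at $X$. Put $y_I(X):=(X/I)G$. Then $y_I$ is a quotient, in $\Lax(\cS,\cS)$, of the non-zero strong functor $y_0:X\mapsto XG$. By Lemmas~\ref{proj}(b) and~\ref{quot}, it is strong and preserves projective objects. It kills $I$, so it defines a morphism $\cS/I\to\cS$.

Choose $I$ maximal with $y:=y_I\neq0$. Let $K$ be a non-zero stable ideal of $\cS/I$. By maximality, each $y(X)$ is the sum of the images of the $y(\alpha)$, where $\alpha\in K$ ends at $X$. By iteration, the same holds for every power of $K$. Hence $K$ is not nilpotent and $y(K)\neq0$.

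Let $\bL$ be a minimal non-zero full $2$-subrepresentation of $\cS/I$ closed under sums and summands. It is transitive. A proper stable ideal of $\bL$ therefore lies in the radical. It generates a nilpotent stable ideal of $\cS/I$, so it is zero. Thus $\bL$ is simple transitive, and it is the cell $2$-representation of the left cell formed by its indecomposable objects. Taking for $K$ the ideal generated by $\bL$, we see that $y$ is non-zero on $\bL$. By \eqref{eq1}, $\J$ does not annihilate $\bL$.
\end{proof}

\subsection{Rigidity}\label{s4.5}
From now on, we fix any simple $\bL$ with a non-zero morphism $y:\bL\to\cS$, and an additive generator $P$ of $\bL$. If $Q$ is an additive generator of a simple $\bM$, then $\Phi_Qy\neq0$, since no element of $\J$ annihilates $\bM$. In particular, $\Str(\bL,\bM)\neq0$. We define
\[
\T:=\Str(\bL,\bL),
\]
with composition as the tensor product.

\begin{theorem}\label{tensor}
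The category $\T$ is a finite tensor category.
\end{theorem}

\begin{proof}
The unit $\one$ is simple, even in $\Lax(\bL,\bL)$, because $\bL$ is simple. In view of Proposition~\ref{str}, only the last hypothesis of Theorem~\ref{rigid} remains to be checked. Let $T\in\T$ be non-zero. Then $W:=\Phi_PyT$ is non-zero, so the unit of adjunction embeds $\one$ into $W^\vee W$. By Lemma~\ref{nil}, the morphism
\[
\Phi_{W^\vee P}\,yT\longrightarrow W^\vee\Phi_P\,yT=W^\vee W
\]
has a nil cokernel. As $\one$ is simple and not nil, it lies in the image. Hence $\one$ is a subquotient of $T'T$, where $T':=\Phi_{W^\vee P}\,y\in\T$.
\end{proof}

\begin{proposition}\label{core}
Let $\bM$ be simple. Each $U\in\Lax(\bL,\bM)$ has a unique strong subobject $U^\circ$ such that $U/U^\circ$ is nil. The functor $U\mapsto U^\circ$ is exact and is right adjoint to the inclusion of $\Str(\bL,\bM)$.
\end{proposition}

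\begin{proof}
As $\T$ is rigid and $\Phi_Py\neq0$, there is an epimorphism $\Phi_PyT\to\one$ for some $T\in\T$. By Lemma~\ref{nil}, the composite
\[
\Phi_{UP}\,yT\to U\Phi_P\,yT\twoheadrightarrow U
\]
has a nil cokernel. Its image $U^\circ$ is strong by Lemma~\ref{quot}. A morphism from a strong functor to a nil functor is zero, since its image is both strong and nil. This gives uniqueness and the adjunction, and hence left exactness. If $\pi:U\to U'$ is an epimorphism, then $\pi(U^\circ)$ is strong with a nil quotient, so it equals $(U')^\circ$.
\end{proof}

\section{Simple transitive $2$-representations with apex $\J$}\label{s5}

\subsection{Exact module categories}
A finite right $\T$-module category $\N$ is \emph{exact} if $nT$ is projective for all $n\in\N$ and all projective $T\in\T$. The internal hom is defined by $\Hom_\T(T,[n,n'])=\Hom_\N(nT,n')$. It comes with associative and unital composition morphisms $[n,n'][n',n'']\to[n,n'']$. We use two known facts about a non-zero object $n$ of an indecomposable exact $\N$.
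\begin{enumerate}[(E1)]
\item The functor $[n,-]$ is an equivalence of module categories from $\N$ to the category of left $[n,n]$-modules in $\T$, see \cite{EO} or \cite[Section~7.10]{EGNO}.
\item The algebra $[n,n]$ has no non-zero proper two-sided ideals in $\T$. This is the easy direction of the main theorem of \cite{CSZ}.
\end{enumerate}

\subsection{The categories $\bK_\N$ and $\widehat{\bK}_\N$}\label{s5.2}
Let $\N$ be an indecomposable exact right $\T$-module category. The objects of $\bK=\bK_\N$ are pairs $(n,x)$ with $n\in\N$ and $x\in\bL$. The morphisms are
\[
\bK\big((n,x),(n',x')\big):=\bL\big(x,[n,n']x'\big).
\]
The composite of $u:x\to[n,n']x'$ and $v:x'\to[n',n'']x''$ is $[n,n'](v)\circ u$, followed by the composition of internal homs. The $2$-category $\cC$ acts by $F(n,x)=(n,Fx)$ and $u\mapsto F\cdot u$. For each $n$, the assignment $x\mapsto(n,x)$ is a functor $\tilde n$ commuting with the action.

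\begin{lemma}\label{K}
The envelope of $\bK$ is a simple $2$-representation.
\end{lemma}

\begin{proof}
Let $I$ be a non-zero stable ideal of $\bK$. For $m\in\N$, the spaces $I((m,x),(m,x'))$ define a subobject of $[m,m]$ in $\Lax(\bL,\bL)$. It belongs to $\T$ by Proposition~\ref{str}. It is a two-sided ideal of $[m,m]$, since $I$ is closed under composition on both sides. Suppose that $I$ contains a non-zero morphism $(n,x)\to(n',x')$, and take $m=n\oplus n'\oplus n''$ with $n''$ arbitrary. Then this ideal is non-zero, so it equals $[m,m]$ by (E2). Hence $I$ contains the identities of all $(n'',x'')$, that is, $I=\bK$.

For $n\neq0$, the objects $(n,x)$ generate a non-zero stable ideal. So $(n,P)$ is an additive generator of the envelope, which is therefore finitary. The apex is $\J$, since $\tilde n$ is non-zero and hence faithful.
\end{proof}

Let $X,X'\in\bK$. A \emph{multiplier} from $X$ to $X'$ is a family $\varphi$ of morphisms $\varphi_F\in\bK(FX,FX')$, natural in $F\in\cS$, such that
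\[
\varphi_{GF}=G\varphi_F,\qquad\text{for all }G\in\cC\text{ and }F\in\cS.
\]
Let $\widehat{\bK}=\widehat{\bK}_\N$ be the category with the same objects as $\bK$ and with multipliers as morphisms, composed componentwise. Its morphism spaces are finite dimensional, since $\varphi$ is determined by its value at an additive generator of $\cS$.

We let $\cC$ act on $\widehat{\bK}$ by $(H\varphi)_F:=\varphi_{FH}$. The $2$-morphisms of $\cC$ act as on $\bK$. They are natural with respect to multipliers because $\varphi_F$ is natural in $F$. By Lemmas~\ref{K} and~\ref{detect}(a), the map $u\mapsto(Fu)_{F\in\cS}$ embeds $\bK$ into $\widehat{\bK}$. Under this embedding,
\begin{equation}\label{eq3}
F\varphi=\varphi_F\in\bK,\qquad\text{for all }F\in\cS\text{ and }\varphi\in\widehat{\bK}.
\end{equation}

\subsection{The classification}
A \emph{pair} $(\N,\bB)$ consists of an indecomposable exact right $\T$-module category $\N$ and a $\cC$-stable linear subcategory $\bB$ with $\bK_\N\subseteq\bB\subseteq\widehat{\bK}_\N$. Note that $\bB$ is determined by the subalgebra $\bB(X,X)$ of the finite dimensional algebra $\widehat{\bK}_\N(X,X)$, where $X=(n,P)$ and $n\neq0$.

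An equivalence $\N\to\N'$ of module categories identifies internal homs, and so induces a fully faithful functor $\widehat{\bK}_\N\to\widehat{\bK}_{\N'}$. We call $(\N,\bB)$ and $(\N',\bB')$ \emph{equivalent} if some such functor maps each morphism space of $\bB$ onto the corresponding one of $\bB'$.

\begin{theorem}\label{main}
Let $\cC$ be any finitary $2$-category, $\J$ an idempotent two-sided cell of $\cC$ and $\T$ the finite tensor category of Subsection~\ref{s4.5}. Sending $(\N,\bB)$ to the envelope of $\bB$ defines a bijection from the equivalence classes of pairs to the equivalence classes of simple transitive $2$-representations of $\cC$ with apex $\J$. The module category corresponding to $\bM$ is $\Str(\bL,\bM)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{main}}
\begin{proof}
By Subsection~\ref{s3.3}, we may work with $\cC/\cI$.

\emph{Step 1: from pairs to $2$-representations.} An additive generator of the envelope of $\bK_\N$ is also one for the envelope of $\bB$, so the latter is finitary. If a stable ideal of $\bB$ contains $\varphi\neq0$, then it contains a non-zero morphism $\varphi_F$ of $\bK_\N$, by \eqref{eq3}. By Lemma~\ref{K}, it contains all identities. So the envelope of $\bB$ is simple. Equivalent pairs give a fully faithful morphism between these envelopes, which is an equivalence by transitivity.

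\emph{Step 2: the module category of a $2$-representation.} Let $\bM$ be simple. By Proposition~\ref{str}, precomposition makes $\N_\bM:=\Str(\bL,\bM)$ a finite right $\T$-module category, and it is non-zero. For $n,n'\in\N_\bM$ and $T\in\T$, we have $\Hom(nT,n')=\Hom(T,n^\vee n')$. So Proposition~\ref{core} gives
\begin{equation}\label{eq4}
[n,n']=(n^\vee n')^\circ.
\end{equation}
This is exact in $n'$. For projective $T$, the functor $\Hom(nT,-)=\Hom(T,[n,-])$ is therefore exact, which means that $\N_\bM$ is an exact module category.

If $n$ and $n'$ are non-zero, then $\bM(nP,n'P)\neq0$, since both objects are additive generators. By Lemma~\ref{detect}(a), $n^\vee n'$ is not nil. Hence $[n,n']\neq0$, and $\N_\bM$ is indecomposable.

\emph{Step 3: the intermediate category of a $2$-representation.} Define $\bB_\bM$ to have the objects of $\bK_{\N_\bM}$ and the morphisms
\[
\bB_\bM\big((n,x),(n',x')\big):=\bM(nx,n'x')=\Hom(x,n^\vee n'x').
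\]
By \eqref{eq4}, it contains $\bK_{\N_\bM}$. The inclusion sends $u$ to $n(u)$ followed by the evaluation $n[n,n']\to n'$, so it respects composition and the action. As $n^\vee n'/[n,n']$ is nil, we have $F\beta\in\bK_{\N_\bM}$ for all $F\in\cS$ and $\beta\in\bB_\bM$. Thus $\beta\mapsto(F\beta)_{F\in\cS}$ maps $\bB_\bM$ to $\widehat{\bK}_{\N_\bM}$, and it is injective by Lemma~\ref{detect}(a).

We have obtained a pair $(\N_\bM,\bB_\bM)$. An equivalence $\Theta:\bM\to\bM'$ induces an equivalence of pairs via $n\mapsto\Theta n$. The functor $(n,x)\mapsto nx$ is fully faithful, commutes with $\cC$ and has an additive generator in its image. So the envelope of $\bB_\bM$ is equivalent to $\bM$.

\emph{Step 4: recovering the pair.} Let $(\N,\bB)$ be a pair and $\bM$ the envelope of $\bB$. Each $n\in\N$ defines $\tilde n\in\N_\bM$. We have
\[
\Hom(x,\tilde n^\vee\tilde n'x')=\bB\big((n,x),(n',x')\big)\supseteq\Hom(x,[n,n']x').
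\]
So $[n,n']$ is a strong subobject of $\tilde n^\vee\tilde n'$, and the quotient is nil by \eqref{eq3}. Proposition~\ref{core} and \eqref{eq4} give $[\tilde n,\tilde n']=[n,n']$, compatibly with composition and units.

Fix $n_0\neq0$. By (E1), the functors $[n_0,-]$ and $[\tilde n_0,-]$ identify both $\N$ and $\N_\bM$ with the category of left modules over the same algebra. They are intertwined by $n\mapsto\tilde n$. Hence $n\mapsto\tilde n$ is an equivalence of module categories which induces the above identification of internal homs. It takes $\bB$ onto $\bB_\bM$, since both have the morphism spaces $\bM(\tilde nx,\tilde n'x')$. The two constructions are therefore mutually inverse.
\end{proof}

\subsection{The case of adjunctions}

\begin{corollary}\label{adj}
If every $F\in\J$ has a right adjoint in $\cC$, then $\widehat{\bK}_\N=\bK_\N$ for all $\N$. Thus, up to equivalence, simple transitive $2$-representations with apex $\J$ are in bijection with indecomposable exact $\T$-module categories.
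\end{corollary}

\begin{proof}
By adjunction, a morphism $FX\to Y$ in $\widehat{\bK}_\N$ is a composite of some $F\psi$ and the counit. It lies in $\bK_\N$ by \eqref{eq3}. Every object is a summand of a sum of objects $FX$ with $F\in\J$.
\end{proof}

\begin{remark}
Let $\mathcal{D}$ be any finite tensor category and let $\cC$ be the additive closure of its unit and its projective objects. We can take $\bL=\cS$, the category of projective objects, and $y=\id$. A right exact endofunctor of $\mathcal{D}$ which commutes with the action of projective objects commutes with the action of all objects, by using presentations. It is therefore right multiplication by its value at $\one$. So $\T$ is $\mathcal{D}$ with the reversed tensor product.
\end{remark}

\section{The $2$-category $\cC_{M,N}$ and its $2$-representations}\label{s6}

\subsection{Definition of $\cC_{M,N}$}
Let $A$ be a connected finite dimensional algebra, and write $\otimes$ for $\otimes_\Bbbk$. Let $M$ be a left and $N$ a right finite dimensional $A$-module such that $V:=N\otimes_AM\neq0$. The finitary $2$-category $\cC_{M,N}$ has one object. Its $1$-morphisms are given by the bimodules in $\add(A\oplus F)$, where $F:=M\otimes N$, and its $2$-morphisms by all bimodule homomorphisms. Thus $\cC_{A,A}=\cC_A$. The $2$-category $\mathscr{D}_A$ of \cite{MMZ} is $\cC_{A\oplus A^*,A}$, where $A^*=\Hom_\Bbbk(A,\Bbbk)$.

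Let $E$ and $E'$ be the images of $\End_A(M)$ and $\End_A(N)$ in $\End_\Bbbk(V)$. They commute, so $E\subseteq\widehat{E}:=\End_{E'}(V)$.

\subsection{Simple transitive $2$-representations of $\cC_{M,N}$}
If $F$ annihilates a simple transitive $2$-representation, then the latter is the category of vector spaces, which is the cell $2$-representation of the identity $1$-morphism. The remaining ones are as follows.

\begin{theorem}\label{split}
Equivalence classes of simple transitive $2$-representations of $\cC_{M,N}$ not annihilated by $F$ are in bijection with subalgebras $B$ satisfying $E\subseteq B\subseteq\widehat{E}$. The underlying category for $B$ is that of finitely generated projective right $B$-modules, with $FX=(X\otimes_BV)\otimes B$. This is a cell $2$-representation if and only if $B=E$.
\end{theorem}

\begin{proof}
The indecomposable summands of $F$ are $M_i\otimes N_j$, for indecomposable summands $M_i$ of $M$ and $N_j$ of $N$. For such a summand $H$, the product $FHF$ is a direct sum of copies of $F$. Those $H$ with $FHF\neq0$ form a two-sided cell $\J$, which is idempotent since $V\neq0$. The others lie in no idempotent cell. So we are classifying the $2$-representations with apex $\J$.

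Let $\bL$ be the quotient of $\add(M)$ by the stable ideal of morphisms killed by $N\otimes_A-$. Then $\bL(M,M)=E$. For $\alpha\neq0$ in $\bL$, the morphism $F\alpha=\id_M\otimes(N\otimes_A\alpha)$ generates $\id_M$, so $\bL$ is simple. A left cell in $\J$ generates a $2$-representation $\add(M\otimes N_j)$. Factoring out the radical of $\End_A(N_j)$ gives $\add(M)$. Hence $\bL$ is the cell $2$-representation of each left cell in $\J$.

By Lemma~\ref{detect}(c), $y(x):=x\otimes N$ is a well-defined non-zero morphism $\bL\to\cS$. For $X\in\bL$, the functor $\Phi_Xy$ is $\one\otimes(N\otimes_AX)$. So, for $T\in\T$, the object
\[
T^{\oplus\dim V}\cong T\Phi_My\cong\Phi_{TM}\,y
\]
is a direct sum of copies of $\one$. Therefore $\T$ is the category of vector spaces. Its only indecomposable exact module category is $\T$ itself, and all autoequivalences of this module category are isomorphic to the identity. The envelope of $\bK_\T$ is $\bL$.

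It remains to compute the multipliers $\varphi$ from $M$ to $M$. Such a $\varphi$ is determined by $\varphi_F\in\bL(FM,FM)=E\otimes\End_\Bbbk(V)$. Write $\varphi_F=\sum a_k\otimes b_k$ with linearly independent $b_k$. We have $FF=M\otimes V\otimes N$ and $FFM=M\otimes V\otimes V$. By naturality, the condition $\varphi_{FF}=F\varphi_F$ reads
\[
\sum a_k\otimes1\otimes b_k=\sum1\otimes a_k\otimes b_k .
\]
This says that all $a_k$ are scalars, that is, $\varphi_F=1\otimes b$. Naturality with respect to $\End(F)=\End_A(M)\otimes\End_A(N)$ says that $b\in\widehat{E}$. Conversely, every $b\in\widehat{E}$ defines a multiplier by these formulas. Thus the algebra of multipliers is $\widehat{E}$.

Every intermediate category is stable by \eqref{eq3}, since each indecomposable $1$-morphism is the identity or a summand of $F$. The claim now follows from Theorem~\ref{main}.
\end{proof}

\begin{corollary}
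All simple transitive $2$-representations of $\cC_{M,N}$ are cell $2$-representations if and only if $E=\End_{E'}(V)$. This holds whenever $N=A$.
\end{corollary}

Indeed, for $N=A$ both algebras equal $\End_A(M)$. The cases $M=A\oplus A^*$ and $M=A$ are \cite[Theorems~9 and~12]{MMZ}.

\subsection{Examples}
In both examples, $\cC_{M,N}$ is a $2$-full $2$-subcategory of $\cC_A$.

\begin{example}
Let $A$ be the path algebra of the quiver with two vertices and $m\geq1$ parallel arrows, which span $\epsilon_2A\epsilon_1$. For $M=A\epsilon_1$ and $N=\epsilon_2A$, we have $E=E'=\Bbbk$. So the simple transitive $2$-representations with apex $\J$ correspond to all unital subalgebras of $\mathrm{Mat}_{m\times m}(\Bbbk)$. In particular, every finite dimensional algebra underlies one of them, for a suitable $m$.
\end{example}

\begin{example}\label{star}
Let $A$ be the zigzag algebra of the star with centre $0$ and leaves $1,\dots,r$. Take $M=A$ and $N=\epsilon_0A$, as in \cite{Zi,St1}. Then $E'=\Lambda:=\Bbbk[t]/(t^2)$ and $V=\Lambda\oplus S_1\oplus\dots\oplus S_r$, where the $S_i$ are simple $\Lambda$-modules. We have $\widehat{E}=E\oplus\bigoplus_{i\neq j}\Hom_\Lambda(S_i,S_j)$, and every composite $S_i\to\Lambda\to S_j$ is zero. So the intermediate algebras correspond to the \emph{preorders} $\preceq$ on $\{1,\dots,r\}$.

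In \cite[Conjecture~1]{Zi} and \cite{St1}, the answer is given by set partitions, that is, by the symmetric preorders only. The additional $2$-representations can be seen directly. Take the objects $Q_0=\Lambda$ and $Q_i=S_i$. Allow all $\Lambda$-linear maps between them, except that $\Hom(Q_i,Q_j)=0$ if $i,j\geq1$ and $i\not\preceq j$. A bimodule $H$ acts by $\epsilon_0H\epsilon_0\otimes_\Lambda-$, so that $A\epsilon_i\otimes\epsilon_0A$ sends $X$ to $Q_i\otimes X$. It sends every non-zero morphism to one which has $\id_{Q_i}$ as a component, and so the $2$-representation is simple transitive. Its Cartan matrix is symmetric only when $\preceq$ is.
\end{example}

\subsection{Transitive $2$-representations of $\cC_A$}
For $\cC_A$, simplicity can be dropped. Here $F=A\otimes A$, and we do not pass to a quotient of $\cC_A$.

\begin{theorem}\label{infl}
Let $\bM$ be a finitary $2$-representation of $\cC_A$ such that $\bM=\add(F\bM)$. For instance, $\bM$ may be any transitive $2$-representation not annihilated by $F$. Then there is a finite dimensional algebra $R$ such that $\bM$ is equivalent to $(A\otimes R)\text{-}\mathrm{proj}$, with $\cC_A$ acting on the first factor.
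\end{theorem}

\begin{proof}
Let $\mathcal{R}$ be the category of morphisms of $2$-representations $A\text{-}\mathrm{proj}\to\bM$. We claim that, for $n,n'\in\mathcal{R}$ and $X,X'\in A\text{-}\mathrm{proj}$, the evaluation map
\[
\mathrm{ev}:\mathcal{R}(n,n')\otimes\Hom_A(X,X')\to\bM(nX,n'X')
\]
is bijective.

For $Z\in\bM$, define $n_Z\in\mathcal{R}$ by $n_Z(x):=(x\otimes A)Z$. Left multiplication on the second tensor factor gives an action of $A$ on $n_Z$, and all of this is functorial in $Z$. As $n$ commutes with the action of $\cC_A$, we have an $A$-equivariant isomorphism $n_{nX}\cong n\otimes X$, natural in $n$ and $X$. So $\beta:nX\to n'X'$ induces an $A$-equivariant morphism $n\otimes X\to n'\otimes X'$. This is an element $\rho(\beta)$ of $\mathcal{R}(n,n')\otimes\Hom_A(X,X')$. Naturality gives $\rho\circ\mathrm{ev}=\id$.

The multiplication map $F\to\one$ becomes a split epimorphism after composing with $F$, since $F$ is a projective bimodule. As $\bM=\add(F\bM)$, the induced morphism $FZ\to Z$ is a split epimorphism for every $Z$. Hence $F$ acts faithfully on $\bM$. The component of $\rho(\beta)$ at $x=A$ is $F\beta$, so $\rho$ is injective. This proves the claim.

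Now let $Q$ be an additive generator of $\bM$ and $n=n_Q$. Then $nA=FQ$ is also an additive generator. By the claim, $n$ extends to the required equivalence, with $R=\End_{\mathcal{R}}(n)^{\mathrm{op}}$.
\end{proof}

We may take $R$ to be basic. Then $\bM$ is transitive exactly when $R$ is local, and simple transitive exactly when $R=\Bbbk$.

\end{document}
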